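# Flat structures on F-manifolds: a resolution of the David–Hertling conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** David and Hertling conjectured that every irreducible germ of a generically semisimple F-manifold carries a flat structure, that it carries a Frobenius structure if its tangent algebra is Frobenius, and that its (TE)-structures are classified by their exponents. We disprove all three statements. We then classify the (TE)-structures whenever the analytic spectrum is conical. This confirms the predicted classification for hypersurface singularities, boundary singularities and Coxeter groups. If the spectrum has only simple curve singularities in codimension one, we prove that the multiplication determines the (TEP)-structure. We prove existence under a similar condition in codimension two.

## 1. Introduction

Every Frobenius manifold is an F-manifold [HM]. Which F-manifolds arise in this way, and how much does the multiplication determine? By [DH, Theorems 5.1 and 6.6], a germ has a compatible flat connection exactly when a (T)-structure lies over it. It has a Frobenius metric exactly when a (TP)-structure lies over it. Here a *Frobenius metric* is not required to be homogeneous for an Euler field.

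Throughout, $(M,0)$ is an irreducible germ of a generically semisimple F-manifold of dimension $n$. Its analytic spectrum $L\subset T^*M$ has $l$ components. Conjecture 7.2 of [DH] (see also [DH2, Conjecture 3.5]) asserts:

- **(C1)** A (T)-structure over $M$ exists. If $T_0M$ is a Frobenius algebra, a (TP)-structure exists.
- **(C2)** If $M$ has an Euler field, the regular singular exponents give a bijection from the isomorphism classes of (TE)-structures to $\mathbb C^l$.
- **(C3)** If moreover $T_0M$ is a Frobenius algebra, there is exactly one (TEP)-structure of each weight.

It also predicts a common Stokes structure, which Corollary 1(b) refutes. Our positive results concern (C1)–(C3).

**Previous results.** The conjecture was proved for $n=2$ [DH, Theorem 7.4]. In higher dimension, flat structures were constructed for special families, including hypersurface singularities [Sa], Coxeter groups [Du] and well generated complex reflection groups [KMS, AL]. For smooth $L$, uniqueness was expected from the theory of simple holonomic systems [DH, Remarks 7.5]. To my knowledge, all F-manifolds previously shown to have no (T)-structure are nowhere semisimple ([HMT], [DH, Theorem 6.7]).

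### Results

**Theorem A (non-existence).** *There are germs $M$ with Euler field that carry no (T)-structure, even over formal power series:*

1. *one of dimension $3$, the least possible;*
2. *one of dimension $6$ whose tangent algebras are all complete intersections, hence Frobenius algebras.*

*In particular they have no compatible flat connection and no Frobenius metric.*

Call $L$ *conical* if it is defined by a weighted homogeneous ideal $I\subset\mathbb C[x,y]$ in some Darboux coordinates $x_j,y_j$, with positive weights and $\operatorname{wt}x_j+\operatorname{wt}y_j=1$. The projection to $M$ need not be homogeneous.

Let $\mathcal A=\mathbb C\langle x,y,z\rangle$ be the graded Weyl algebra, with $[y_j,x_j]=z$ central of weight $1$. Write $\hat g\in\mathcal A$ for the symmetrically ordered lift of a polynomial $g$. Let $Q(L)$ be the set of graded left ideals $J\subset\mathcal A$ that reduce to $I$ modulo $z$ and for which $\mathcal A/J$ has no $z$-torsion.

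**Theorem B (classification).** *If $L$ is conical and $E$ is an Euler field, the isomorphism classes of (TE)-structures over $(M,E)$ are in bijection with $\mathbb C\times Q(L)$.*

Call $L$ a *product of curves* if $L=\{f_1(x_1,y_1)=\dots=f_n(x_n,y_n)=0\}$ in Darboux coordinates, with each $f_j$ reduced. Smooth factors are allowed. Let $l_j$ be the number of branches of $f_j$.

**Theorem C.** *Let $L$ be a product of curves.*

1. *$M$ has a (TP)-structure and a Frobenius metric.*

*Suppose also that $M$ has an Euler field. Then the coordinates can be chosen so that $L$ is conical, with $f_j$ of weight $d_j$, and the following hold.*

2. *The (TE)-structures are classified by a number $\alpha\in\mathbb C$ and operators*
$$F_j=\hat f_j+\sum_{k\ge1}z^k\hat g_{jk},\qquad g_{jk}\in\mathbb C[x_j,y_j]\ \text{ arbitrary of weight } d_j-k .$$
3. *The exponents depend only on $(\alpha,g_{11},\dots,g_{n1})$, through an injective affine map. Its image has dimension $1+\sum_j(l_j-1)$.*
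4. *The (TEP)-structures of a given weight are classified by the tuples $(F_j)$ with $g_{jk}=0$ for all odd $k$.*

So for a product of curves, (C2) holds if and only if at most one curve is reducible and no monomial in $x_j,y_j$ has weight $d_j-k$ for an integer $k\geq2$.

**Corollary 1.**

(a) *(C1)–(C3) hold for the F-manifolds of all isolated hypersurface singularities, boundary singularities and irreducible finite Coxeter groups. A Frobenius metric exists whenever the algebra $T_0M$ is generated by one element.*

(b) *Some $3$-dimensional germ carries a one-parameter family of (TEP)-structures with the same exponents and pairwise different Stokes structures.*

**Theorem D (rigidity and extension).** *Let $M$ have an Euler field, and let $T_0M$ be a Frobenius algebra. Let $Z\subset M$ be an analytic germ such that, at every point over $M\setminus Z$, $L$ is a product of smooth or simple (ADE) curves.*

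1. *If $\operatorname{codim}Z\ge2$, there is at most one (TEP)-structure of each weight.*
2. *If $\operatorname{codim}Z\ge3$, there is exactly one, and $M$ has a Frobenius metric.*

Part 1 applies when $L$ is normal, and when the generic points of the caustic have types $A_1^{n-2}I_2(k)$. For a Frobenius manifold germ with Euler field of either kind, the multiplication therefore determines the Stokes data. This proves, for (TEP)-structures, the uniqueness hoped for in [DH, Remarks 7.5(iv)]. I do not know whether existence holds under the hypothesis of part 1.

The positive results use microlocal methods, as suggested in [DH, Remarks 7.5]. The link between Brieskorn lattices and microdifferential modules is classical [Ma, Sa]. The cocycles in §3.2 and §6.3 belong to the Lagrangian de Rham complex of [SvS], whose role in quantisation is explained in [GS].

## 2. Conventions

The spectrum $L$ is reduced and Lagrangian, and $\pi:L\to M$ is finite and flat. Sending $\partial_i$ to the fibre coordinate $p_i$ identifies $\mathcal T_M$ with $\pi_*\mathcal O_L$. Conversely, every Lagrangian with these properties defines a generically semisimple F-manifold. Euler fields correspond to holomorphic functions on $L$ that are primitives of $\sum p_i\,dt_i$ on $L_{\rm reg}$ [He, §§2.2, 3.1]. The algebra $T_0M$ is Frobenius exactly when $L$ is Gorenstein. We use $\{p_i,t_j\}=\delta_{ij}$ and $X_f=\{f,\cdot\}$.

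A *(T)-structure over $M$* is a bundle $H$ on $\mathbb C\times M$ with a connection form $z^{-1}\sum A_i\,dt_i$ satisfying
$$z\partial_iA_j-z\partial_jA_i+[A_i,A_j]=0.\tag{1}$$
One requires $H/zH\cong\pi_*\mathcal O_L$, with $p_i$ acting as $z\nabla_i$. A *(TE)-structure* has a further term $z^{-2}B\,dz$, where $B$ acts on $H/zH$ as $-E$ and
$$z\partial_iB-z^2\partial_zA_i+zA_i+[A_i,B]=0.\tag{2}$$
A (TE)-structure given near $z=0$ extends uniquely to all $z$. A *pairing of weight $m$* is an invertible matrix $P$ with $P(-z)^T=P(z)$ and
$$z\partial_iP=A_i^TP-PA_i(-z),\qquad z^2\partial_zP=-mzP+B^TP-PB(-z).\tag{3}$$
For (TP)-structures the second equation is omitted. Isomorphisms cover the identity of $M$.

Let $H^\dagger$ be given by the matrices $A_i(-z)^T$ and $B(-z)^T$. Let $H(c)$ be obtained by adding $cz$ to $B$. Invertible solutions of (3) correspond to isomorphisms $H\to H^\dagger(m)$. Any such solution yields a pairing $P(z)+P(-z)^T$, because an invariant form on the cyclic module $H/zH$ is symmetric.

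The next construction is Givental's versal unfolding of a Lagrange map [Gi].

**Lemma 2.** *Let $\Lambda\subset(T^*\mathbb C^k,0)$ be a reduced Lagrangian germ, finite and flat over $\mathbb C^k$, on which $p\,dx$ has a holomorphic primitive. Let $1,p_1,\dots,p_k,\varphi_1(p),\dots,\varphi_r(p)$ be a basis of $\mathcal O_\Lambda/(x)$.*

*Then there is a germ $M=(\mathbb C^k\times\mathbb C^{1+r},0)$ with Euler field whose spectrum is symplectically isomorphic to $\Lambda\times\mathbb C^{1+r}$. The restriction of $\pi_*\mathcal O_L$ to $\mathbb C^k\times0$ is $\mathcal O_\Lambda$.*

*Proof.* Use coordinates $t_0,\dots,t_r$ on the second factor, with fibre coordinates $\eta_j$, and put $\varphi_0=1$. The functions
$$x'=x+\textstyle\sum t_j\,\partial\varphi_j/\partial p,\qquad p,\qquad t_j,\qquad \eta_j'=\eta_j-\varphi_j(p)$$
are Darboux coordinates. Put $L=\{(x',p)\in\Lambda,\ \eta'=0\}$. This is reduced, Lagrangian and Cohen–Macaulay, and its fibre over $0$ is $\mathcal O_\Lambda/(x)$. So it is finite and flat over $M$, and the fibre coordinates are a basis of $\pi_*\mathcal O_L$. The canonical form differs from $p\,dx'+\eta'dt$ by an exact form, so an Euler field exists. ∎

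## 3. Proof of Theorem A

### 3.1. Dimension three

On $\mathbb C^3$ take as canonical coordinates, wherever they are coordinates,
$$u_1=t,\qquad u_2=t+y^3,\qquad u_3=t+3x^2y-2x^3 .$$
Then $e=\partial_t$ and
$$\partial_x\circ\partial_x=6x(y-x)\partial_x,\qquad \partial_x\circ\partial_y=3x^2\partial_x,\qquad \partial_y\circ\partial_y=3y^2\partial_y-\tfrac32x(x+y)\partial_x .$$
These formulas are polynomial, so they define an F-manifold on all of $\mathbb C^3$. It is irreducible at $0$ and has the Euler field $t\partial_t+\frac13(x\partial_x+y\partial_y)$.

Suppose a (T)-structure exists. Restrict it to $t=0$ and choose a frame lifting $e,\partial_x,\partial_y$, numbered $0,1,2$. Write $A_x=C_x+z\Gamma_x+z^2\Delta_x+\cdots$, and likewise $A_y$. Equation (1) gives
$$\partial_xC_y-\partial_yC_x+[C_x,\Gamma_y]+[\Gamma_x,C_y]=0,$$
$$\partial_x\Gamma_y-\partial_y\Gamma_x+[\Gamma_x,\Gamma_y]+[C_x,\Delta_y]+[\Delta_x,C_y]=0.$$

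Modulo $(x,y)^2$, the matrices $C_x$ and $C_y$ are the elementary matrices $E_{10}$ and $E_{20}$. The only nonzero entry of $\partial_xC_y-\partial_yC_x$ is the $(1,2)$ entry $-3x-\frac32y$. So the entries $(i,j)$ with $i,j\in\{1,2\}$ of the first equation give
$$(\Gamma_x)_{01}\equiv(\Gamma_x)_{02}\equiv(\Gamma_y)_{01}\equiv0,\qquad(\Gamma_y)_{02}\equiv3x+\tfrac32y\pmod{(x,y)^2}.$$
Now evaluate the $(0,2)$ entry of the second equation at the origin. All three commutators contribute $0$, and we get $3=0$. ∎

### 3.2. A complete intersection

For $i=1,\dots,6$ put $a_i(s)=(i^{-2}-4s)^{-1/2}$, so that $a_i(0)=i$ and $a_i'=2a_i^3$. Write
$$\Pi(a)=\prod_i(a-a_i)=a^6+\sigma_1(s)a^5+\dots+\sigma_6(s).$$
On $T^*\mathbb C^2$, with base coordinates $(x,s)$ and fibre coordinates $(p,w)$, let $\Lambda=\{f=g=0\}$, where
$$f=xw-p^3,\qquad g=w^2+\sigma_1p^2w+\sum_{j=2}^6\sigma_jp^{6-j}x^{j-2}.$$

The algebra $\mathcal O_\Lambda$ is free over the base, with basis $1,p,w,p^2,pw,p^2w$. On $\{f=0,\ x\neq0\}$ we have $g=x^4\Pi(p/x)$. Hence $\Lambda$ is the reduced union of the six graphs $\Lambda_i$ of $d(a_ix^2/2)$, and $px/2$ is a primitive of the canonical form. Lemma 2 gives a $6$-dimensional germ $M$ with Euler field. Its spectrum is a complete intersection, and so are all its tangent algebras.

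Suppose $M$ has a formal (T)-structure. Restricting it to the $(x,s)$-plane gives a $z$-torsion-free cyclic module over
$$R=\mathbb C[[x,s]]\langle p,w\rangle[[z]],\qquad p=z\partial_x,\quad w=z\partial_s .$$
The annihilator of a generator reduces to $(f,g)$ modulo $z$. By completeness it is generated by lifts $F=f+zf_1+\cdots$ and $G=g+zg_1+\cdots$.

Give $s,x,p,w,z$ the weights $0,1,1,2,2$. Then $f$ and $g$ have weights $3$ and $4$. Since $\Lambda$ is reduced and Lagrangian, $\{f,g\}=U_0f+V_0g$ with $U_0,V_0$ of weights $2,1$. Therefore
$$z^{-1}[F,G]=UF+VG,\qquad U\equiv U_0,\quad V\equiv V_0\pmod z.\tag{4}$$

**Step 1: $F$ and $G$ have no terms of weight below $3$ and $4$ respectively.**

Such terms can only occur in $zf_1$ and $zg_1$. For $k=1,2$, let $\tilde f,\tilde g$ be the parts of $f_1,g_1$ of weights $1-k,\ 2-k$. The weight $3-k$ part of the coefficient of $z$ in (4) gives
$$X_f\tilde g-X_g\tilde f=U_0\tilde f+V_0\tilde g\quad\text{on }\Lambda .$$
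So the $1$-form on $\Lambda_i\setminus\{x=0\}$ with values $\tilde f,\tilde g$ on $X_f,X_g$ is closed. It has weight $-k$, so it equals $d(h_i(s)x^{-k})$ for some $h_i$.

On $\Lambda_i$ we have
$$X_f=x\partial_s-3a_i^2x^2\partial_x,\qquad xX_g-g_wX_f=x^4\Pi'(a_i)\partial_x,\qquad g_w=x^2(2a_i^3+\sigma_1a_i^2).$$
Recall that $\sum_i a_i^j/\Pi'(a_i)$ equals $0$ for $0\le j\le4$, equals $1$ for $j=5$, and equals $\sum a_i$ for $j=6$.

*Case $k=2$.* Here $\tilde f=0$ and $\tilde g=\gamma(s)$. We get $h_i'=-6a_i^2h_i$ and $h_i=-\gamma/(2\Pi'(a_i))$. Differentiating $\sum a_i^4h_i=0$ gives $0=2\sum a_i^6h_i=-\gamma\sum a_i$. Hence $\gamma=0$.

*Case $k=1$.* Here $\tilde f=c(s)$ and $\tilde g=\gamma_1(s)x+\gamma_2(s)p$. We get
$$h_i'+3a_i^2h_i=c,\qquad \Pi'(a_i)h_i=2ca_i^3+c\sigma_1a_i^2-\gamma_2a_i-\gamma_1 .$$
The second equation implies $\sum a_i^2h_i=2c$ and $\sum a_ih_i=0$. Thus
$$h_i'=-3a_i^2h_i+\tfrac12\sum_ja_j^2h_j,\qquad a_i^2=\frac1{4(s_i-s)},\qquad s_i=\frac1{4i^2}.$$
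This Fuchsian system is regular at $s=0$, so the $h_i$ converge and continue analytically. Its residue at $s_i$ has eigenvalues $0$ and $5/8$. So the monodromy around $s_i$ has eigenvalues $1$ and $\zeta=\exp(5\pi\sqrt{-1}/4)$.

The same loop changes the sign of $a_i$ and fixes the other $a_j$. In the identity $a_ih_i=-\sum_{j\ne i}a_jh_j$, the left side therefore belongs to the generalised eigenvalues $-1,-\zeta$, and the right side to $1,\zeta$. Both sides vanish. So all $h_i$ are zero, and $c=\gamma_1=\gamma_2=0$.

**Step 2: reduction to a second order equation.**

By Step 1 we may replace $F,G,U,V$ in (4) by their parts of weights $3,4,2,1$. Do so and put $z=1$. Then
$$(F-V)G=(G+U)F,\qquad F=x\partial_s-\partial_x^3+c_1(s)\partial_x+c_2(s)x .$$
The operators $G,U$ are even in $(x,\partial_x)$, and $V$ is linear in $x,\partial_x$.

Put $r=x^2/2$, so that $x^{-1}\partial_x=\partial_r$ and $\partial_x^2=2r\partial_r^2+\partial_r$. The operators
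$$D=x^{-1}F,\qquad b=x^{-1}V,\qquad G,\qquad G'=x^{-1}(G+U)x$$
are polynomial in $r,\partial_r,\partial_s$, and $(D-b)G=G'D$.

Apply the Fourier transform $\partial_r\mapsto a$, $r\mapsto-\partial_a$. Then $b$ becomes a function, and
$$D=\partial_s+2a^3\partial_a+q,\qquad G\equiv G_0:=4\Pi(a)\partial_a^2+q_1\partial_a+q_0$$
modulo left multiples of $D$. Here $q,q_0,q_1\in\mathbb C[[s]][a]$. The operator $[D,G_0]-bG_0$ is a left multiple of $D$ and does not contain $\partial_s$. So it is zero, that is, $(D-b)G_0=G_0D$.

**Step 3: the Schwarzian derivative.**

Work in $\mathbb C[[a,s]]$, where $\Pi$ is a unit. Choose solutions $\phi_1,\phi_2$ of $D\phi=0$ whose values at $s=0$ form a basis of $\ker G_0|_{s=0}$, with $\phi_2$ a unit. Then $(D-b)G_0\phi_j=0$ with zero initial value, so $G_0\phi_j=0$.

The ratio $y=\phi_1/\phi_2$ satisfies $y_s+2a^3y_a=0$. By the chain rule, its Schwarzian derivative $S$ with respect to $a$ satisfies
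$$(\partial_s+2a^3\partial_a+12a^2)\,S=-12 .\tag{5}$$
On the other hand, $S$ is determined by the coefficients of $G_0$. It is rational in $a$, with finite poles only among the $a_i$.

The operator in (5) preserves parity in $a$. Applied to a function of degree $k\neq-6$ at $a=\infty$, it gives a function of degree $k+2$, since the leading coefficient is multiplied by $2k+12$. Hence the odd part of $S$ vanishes. No $-a_i$ is among the $a_j$, so the even function $S$ has no finite pole and is a polynomial. The left side of (5) is then zero or has degree at least $2$. This is a contradiction. ∎

## 4. Two convergence lemmas

Let $\mathcal G$ be the sheaf on $M$ of series $\sum a_k(t)z^k$ with holomorphic coefficients satisfying $|a_k|\le C^{k+1}k!$ locally. *Gevrey structures* are defined as in §2, with matrices over $\mathcal G$.

**Lemma 3.** *Over the irreducible germ $(M,0)$, every Gevrey (TE)-structure has a frame in which it is holomorphic. Gevrey isomorphisms and pairings of holomorphic (TE)-structures are holomorphic.*

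*Proof.* Let $|\cdot|$ be a supremum norm near $t=0$. Put $\|Y\|=\sum|Y_k|\omega_k$, where either $\omega_k=\rho^k/k!$ or $\omega_k=\rho^k$, with $\rho$ small. Both choices are submultiplicative. The partial inverse $J_NY=\sum_{k\ge N}Y_{k+1}z^k/k$ of $z^2\partial_z$ satisfies
$$\|J_NY\|\le2\|Y\|/\rho,\qquad\|J_N(zY)\|\le\|Y\|/N .\tag{6}$$

Consider a Gevrey solution $Y$ of $z^2\partial_zY+\mathcal BY=r$, where $\mathcal B$ and $r$ are holomorphic and $\mathcal B(0,0)$ is nilpotent. Fix $\rho$. By choosing the vector norm and shrinking the neighbourhood, make $|\mathcal B_0|$ much smaller than $\rho$. For large $N$, the operator $J_N\mathcal B$ is then a contraction in both norms. After moving the terms of $Y$ of degree below $N$ into $r$, we have $Y=J_N(r-\mathcal BY)$. By uniqueness of fixed points, $Y$ converges.

Since the germ is irreducible, $B(0,0)$ has a single eigenvalue. So the argument applies to isomorphisms and to pairings. By (2), it also applies to the $A_i$ once $B$ is holomorphic.

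It remains to make $B$ holomorphic. Subtract a constant and arrange $|B_0|\le\epsilon\ll\rho$ as before. For $S=\sum_{k\ge N}S_kz^k$ put
$$\tilde B=\sum_{k\le N}B_kz^k+z^N[B_0,S_N].$$
The gauge equation $z^2\partial_zS+B(1+S)=(1+S)\tilde B$ holds automatically in degrees at most $N$. In higher degrees it reads $S=-J_N(B+BS-S\tilde B)$. By (6), the constant, linear and quadratic parts of the right side have Gevrey norm $O(\epsilon/\rho+1/N)$. So the right side is a contraction of the unit ball, and a solution exists. ∎

The next lemma is a variant of Malgrange's convergence theorem [Ma].

**Lemma 4.** *If $M$ has a Gevrey (TP)-structure, it has a holomorphic one.*

*Proof.* Arrange $P(0,0)=1$. The Gevrey change of frame $P(-z,0)^{-1/2}$ then gives $P(z,0)=1$.

Put $A=\sum A_idt_i$, and let $\Phi$ solve $z\,d\Phi+A\Phi=0$ over $\mathbb C((z))[[t]]$ with $\Phi|_{t=0}=1$. By induction on the degree in $t$, factor $\Phi=T\Phi_-$, where $T$ has no negative powers of $z$ and $\Phi_--1$ has only negative powers. The new connection form
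$$\tilde A=T^{-1}(z\,dT+AT)=-z\,d\Phi_-\,\Phi_-^{-1}$$
is independent of $z$. So $\tilde A=T_0^{-1}A^{(0)}T_0$, where $T_0=T|_{z=0}$ and $A=\sum A^{(k)}z^k$. By (3) and induction on the degree in $t$, the new pairing matrix is the constant $1$. It therefore suffices to show that $T_0$ converges.

Restrict to a line $t=\tau c$ with $|c|\le1$. Write $T=(\sum_{k\ge0}S_kz^k)T_0$ with $S_0=1$, and put $\Gamma=T_0'T_0^{-1}$. Then $\Gamma=-A^{(1)}-[A^{(0)},S_1]$, and for $k\geq 1$
$$S_k'=-S_k\Gamma-[A^{(0)},S_{k+1}]-\sum_{j=1}^{k+1}A^{(j)}S_{k+1-j}.$$
Let $\sigma(\zeta,\tau)$ be the series of norms of the coefficients of $\sum_{k\ge1}S_k\zeta^{k-1}/(k-1)!$. Coefficientwise,
$$\partial_\tau\sigma\le a(\zeta,\tau)\bigl(\partial_\zeta\sigma+(1+\sigma)^2\bigr),\qquad\sigma(\zeta,0)=0,$$
where $a$ is a convergent series with nonnegative coefficients, independent of $c$. The solution of the corresponding equation converges by the Cauchy–Kovalevskaya theorem, and it majorises $\sigma$. So $S_1$, $\Gamma$ and $T_0$ converge, uniformly in $c$. ∎

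## 5. (T)-structures as quantisations of the spectrum

Fix any point $\lambda\in L$. Let $W$ be the ring of germs at $\lambda$ of series $\sum a_k(t,p)z^k$ with $|a_k|\le C^{k+1}k!$, with product
$$ab=\sum_\nu\frac{z^{|\nu|}}{\nu!}\,\partial_p^\nu a\;\partial_t^\nu b .$$
We use three standard facts about these WKB operators.

- **(W1)** $W$ is a Noetherian local ring, and $W/zW=\mathcal O_{T^*M,\lambda}$ [SKK, PS].
- **(W2)** $W$ has an anti-involution $*$ fixing $t_i,p_i$, with $z^*=-z$. For any Darboux coordinates $(x,y)$, there is an isomorphism from $W$ to the ring defined by the same formulas in $(x,y)$. It fixes $z$, commutes with $*$, and is the identity modulo $z$ ([PS], [Po, Example 1.3]).
- **(W3)** In coordinates centred at $\lambda$, $W$ is the union over $T>0$ of Banach algebras with submultiplicative norms $\sum c_{k\mu\nu}|a_{k\mu\nu}|T^{2k+|\mu|+|\nu|}$. Here $a_{k\mu\nu}$ is the coefficient of $z^kx^\mu y^\nu$, and the $c_{k\mu\nu}$ are fixed positive numbers [BK, §1].

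By (W1), the long exact homology sequence and Nakayama's lemma, we have:

- **(N)** If a complex of finite free $W$-modules is a resolution modulo $z$, it is a resolution of a $z$-torsion-free module.

A *quantisation at $\lambda$* is a finitely generated $z$-torsion-free left $W$-module $N$ with $N/zN\cong\mathcal O_{L,\lambda}$.

**Proposition 5.** *For any $t^0\in M$, Gevrey (T)-structures over $(M,t^0)$ are equivalent to families of quantisations $N_\lambda$, $\lambda\in\pi^{-1}(t^0)$. The equivalence is $H=\bigoplus N_\lambda$, with $z\nabla_i=p_i$. If $L$ is Gorenstein, $H^\dagger$ corresponds to the modules $\operatorname{Ext}^n_W(N_\lambda,W)$, made into left modules by $*$.*

*Proof.* We first show that a quantisation $N=Wv$ is free over $\mathcal G$. Centre the coordinates at $\lambda$. Choose $F_j\in\operatorname{Ann}v$ whose reductions $f_j$ generate the ideal of $L$. Choose monomials $b_k(p)$ forming a basis of $\mathcal O_{L,\lambda}/(t)$.

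Let $\|\cdot\|_s$, for $\frac12\le s\le1$, be the $\ell^1$ norm of power series with radius $s\tau$ in $t$ and $s\rho$ in $p$. For $\tau\ll\rho\ll1$, the commutative map
$$(q,c)\mapsto\sum q_jf_j+\sum c_k(t)b_k$$
has a linear right inverse $\sigma$, bounded uniformly in $s$. Indeed, at $t=0$ this holds because $(f_j(0,p))$ contains a power of $(p)$. The general case follows by a Neumann series.

Put $\Phi(q,c)=\sum q_jF_j+\sum c_kb_k$, now with products in $W$. Then $\Phi\sigma=1+\sum_{k\ge1}z^kR_k$. By Cauchy's estimates, $R_k$ has norm at most $(Ck/(s-s'))^k$ from $\|\cdot\|_s$ to $\|\cdot\|_{s'}$. In a product $R_{k_1}\cdots R_{k_r}$ of total order $k$, allot the loss $k_i/2k$ to the $i$-th factor, as in [Sj, §1]. The coefficient of $z^k$ in $(\Phi\sigma)^{-1}$ then has norm at most $(4Ck)^k$ from $\|\cdot\|_1$ to $\|\cdot\|_{1/2}$.

So $\Phi$ is surjective on Gevrey series, and the $b_kv$ generate $N$ over $\mathcal G$. They are independent because they are independent modulo $z$ and $N$ has no $z$-torsion.

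Conversely, let $H$ be given. Form the Koszul complex of the commuting $W$-linear operators
$$a\otimes h\mapsto ap_i\otimes h-a\otimes z\nabla_ih\quad\text{on }W\otimes_{\mathcal G}H .$$
Modulo $z$ it is the standard resolution of $\mathcal O_{L,\lambda}$. By (N) it resolves a quantisation $N_\lambda$. The map $H\to\bigoplus N_\lambda$ is a map of free $\mathcal G$-modules and is bijective modulo $z$, so it is bijective. The same argument shows that the two constructions are mutually inverse.

In a frame, the Koszul operators are right multiplication by $p_i-A_i^T$. Dualising and applying $*$ turns them into right multiplication by $p_i-A_i(-z)$. This is the complex of $H^\dagger$. ∎

For $f$ in the ideal of $L$, choose a self-adjoint lift $\hat f\in W$. It is unique modulo $z^2$. The operator $z^{-1}\hat f$ preserves $N$ and induces an operator $D_f$ on $N/zN$, with
$$[D_f,a]=X_f(a),\qquad D_{af}=aD_f+\tfrac12X_f(a).\tag{7}$$
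The fields $X_f$ span the tangent spaces of $L_{\rm reg}$. So a function commuting with all $D_f$ is constant. By induction on powers of $z$, it follows that
$$\text{every endomorphism of }N\text{ is a scalar Gevrey series }c(z).\tag{8}$$

### The $z$-direction

Call a derivation $\delta$ of $W$ *admissible* if $\delta z=z^2$, $\delta W\subset zW$ and $\delta(a^*)=-(\delta a)^*$. A *$\delta$-connection* on $N$ is an operator $\nabla$ with $[\nabla,a]=\delta a$ for all $a\in W$. Modulo $z$ it is multiplication by a function.

The derivation $\delta_0=z(z\partial_z+\sum p_i\partial_{p_i})$ is admissible. Under Proposition 5, the operators $z^2\nabla_{\partial_z}$ satisfying (2) are exactly the $\delta_0$-connections. Indeed, (2) says $[\nabla,p_i]=zp_i$, and then $\delta_0\otimes1+1\otimes\nabla$ descends from $W\otimes_{\mathcal G}H$ to $N$. Adding a constant to $\nabla$ shifts the Euler field by a constant, so prescribing $E$ fixes this constant.

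**Lemma 6.** *Two admissible derivations differ by $\operatorname{ad}h$ for some $h=h^*\in W$. The map $\nabla\mapsto\nabla+h$ identifies their connections.*

*Proof.* Let the difference send $t_i$ to $za_i$ and $p_i$ to $zb_i$. Applying it to the commutation relations shows that $\sum(a_i\,dp_i-b_i\,dt_i)$ is closed. Let $h\in W$ be a primitive, taken coefficientwise. Subtracting $\operatorname{ad}h$ leaves a derivation killing $z,t,p$. Its leading term in $z$ is a derivation of $\mathcal O_{T^*M,\lambda}$ killing the coordinates, so it vanishes. By admissibility, $h$ may be replaced by $(h+h^*)/2$. ∎

We now express the exponents invariantly. This is a version of the order of a simple holonomic system [SKK]. Given $(N,\nabla)$, choose $h=h^*$ with $(\nabla+h)N\subset zN$. Then $\Theta=z^{-1}(\nabla+h)$ acts on $N/zN$ as a first order operator. Write its symbol as $\sum a_jX_{f_j}$, with $f_j$ in the ideal of $L$ and $a_j$ meromorphic on $L$. Put
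$$\varepsilon=\Theta-\sum_j\bigl(a_jD_{f_j}+\tfrac12X_{f_j}(a_j)\bigr).\tag{9}$$

This is a meromorphic function on $L$. By (7) it does not depend on the expression for the symbol. Changing $h$ adds some $D_f$ to $\Theta$, which does not change $\varepsilon$. Hence $\varepsilon$ is preserved by the identifications in (W2) and Lemma 6.

The function $\varepsilon$ depends only on data modulo $z^2$, so it can be computed at generic points of $L$. There the formal decomposition [DH, Remarks 7.1] gives a generator $v$ with $p_iv=(\partial_iu)v$ and $\nabla v=(-u+\beta z)v$, where $\beta$ is the regular singular exponent. Taking $h=u(t)$ gives $\varepsilon=\beta$. Thus *the values of $\varepsilon$ on the components of $L$ are the exponents.*

## 6. Proofs of Theorems B and C

We classify Gevrey structures at an arbitrary point $\lambda\in L$. Over $(M,0)$, Lemma 3 converts this into the holomorphic classification.

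### 6.1. Proof of Theorem B

Use (W2) to pass to the conical coordinates. Let $\theta$ be the derivation of $W$ that multiplies each monomial in $x,y,z$ by its weight. By Lemma 6, we must classify quantisations $N$ with a $z\theta$-connection $\nabla$, up to adding a constant to $\nabla$.

For $f\in I$ of weight $d$, the operator $[\nabla,z^{-1}\hat f]=(d-1)\hat f$ maps $N$ into $zN$. So the function induced by $\nabla$ on $N/zN$ commutes with $D_f$ and is constant. Subtract this constant. Then $\nabla=z\Theta$ with $[\Theta,a]=\theta a$.

Take a generator $v_0$ and write $\Theta v_0=(\alpha+b)v_0$, with $\alpha\in\mathbb C$ and $b$ in the maximal ideal. The weights are positive, so $\theta^{-1}$ is bounded on the maximal ideal in the norms (W3), uniformly in $T$. The norm of $b$ tends to $0$ with $T$. Hence the equation
$$\gamma=-\theta^{-1}\bigl((1+\gamma)b\bigr)$$
has a solution in $W$. The generator $v=(1+\gamma)v_0$ satisfies $\Theta v=\alpha v$.

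Now let $\Theta v'=(\alpha+\kappa)v'$. Modulo $z$, the element $v'$ equals $gv$ for a polynomial $g$ of weight $\kappa$. Then $z^{-1}(v'-\hat gv)$ has eigenvalue $\alpha+\kappa-1$. There are no polynomials of negative weight, and $\bigcap z^kN=0$. So iteration gives $v'=av$ with $a\in\mathcal A$ homogeneous of weight $\kappa$.

In particular, an eigenvector generating $N$ is unique up to a scalar. So $\alpha$ and the graded ideal $J=\operatorname{Ann}_{\mathcal A}v$ are invariants. Taking $v'=z^{-1}\hat fv$ shows that $J$ reduces onto $I$. Also $\mathcal A/J\subset N$ has no $z$-torsion. Thus $J\in Q(L)$, and $N=W/WJ$ by Nakayama's lemma.

Conversely, let $J\in Q(L)$. Tensor a resolution of $\mathcal A/J$ by finite free modules with $W$. By (N) and the flatness of convergent series over polynomials, $W/WJ$ is a quantisation. It carries $\Theta=\theta+\alpha$ for every $\alpha$. The map $\mathcal A/J\to W/WJ$ is injective modulo $z$, hence injective. So its invariants are $(\alpha,J)$. ∎

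### 6.2. Proof of Theorem C(1)

Choose self-adjoint lifts $F_j\in W$ of $f_j$ involving only $x_j,y_j,z$. They commute. By (N), their Koszul complex resolves a quantisation $N=W/\sum WF_j$. The same complex shows that $\operatorname{Ext}^n_W(N,W)$, made into a left module by $*$, is
$$W\Big/\sum WF_j^*.\tag{10}$$
This is $N$. Proposition 5 gives $H\cong H^\dagger$, hence a Gevrey (TP)-structure. Now apply Lemma 4 and [DH, Theorems 5.1(b), 6.6(c)]. ∎

### 6.3. Proof of Theorem C(2)–(4)

**Homogeneous coordinates.** An Euler field gives a holomorphic primitive of $y_j\,dx_j$ on each curve. A plane curve with this property is quasi-homogeneous ([Gi, §1.2]; see [BH, Theorem 2.16(c)]).

Take homogeneous coordinates for the curve, with weights summing to $1$ and weight vector field $\xi$. Write the symplectic form as $\phi\,dx\wedge dy$. Then
$$(\phi-\phi(0))\,dx\wedge dy=d\bigl(\psi\,\iota_\xi(dx\wedge dy)\bigr),\qquad(\xi+1)\psi=\phi-\phi(0).$$
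The vector field in Moser's argument is a multiple of $\xi$, so it preserves the curve. Hence the curve is weighted homogeneous in Darboux coordinates.

**(2)** Operators $F_j$ of the stated form commute. Their Koszul complex shows that they generate an element of $Q(L)$.

Conversely, let $J\in Q(L)$ and let $v$ be the class of $1$ in $\mathcal A/J$. Suppose that $F_j$ of the stated form satisfy
$$F_jv\equiv z^kr_jv\pmod{z^{k+1}},$$
with $r_j\in\mathbb C[L]$ of weight $d_j-k$. This holds for $k=1$ with $F_j=\hat f_j$. The coefficient of $z^{k+1}$ in $[F_i,F_j]v=0$ gives $X_{f_i}r_j=X_{f_j}r_i$.

So $(r_j)$ is a $1$-cocycle in the tensor product of the two-term complexes
$$X_{f_j}:\mathbb C[x_j,y_j]/(f_j)\longrightarrow\mathbb C[x_j,y_j]/(f_j).$$
Each of these has $H^0=\mathbb C$. By the Künneth formula, $r_j=r_j'(x_j,y_j)+X_{f_j}\varphi$ with $\varphi$ of weight $-k$. Hence $\varphi=0$. Replace $F_j$ by $F_j-z^k\hat r_j'$ and continue.

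For $k>\max d_j$ we obtain $F_j\in J$, and these operators generate $J$ by graded Nakayama. They are unique, because no nonzero polynomial of weight below $d_j$ is divisible by $f_j$.

**(3)** Let $\xi_j$ be the weight vector field of the $j$-th plane. On the $j$-th curve, $\xi_j=a_jX_{f_j}$ with $a_j$ meromorphic of weight $1-d_j$. Thus $X_{f_j}(a_j)=1-d_j$. Since $D_{f_j}v=-g_{j1}v$, formula (9) gives
$$\varepsilon=\alpha+\sum_j\Bigl(a_jg_{j1}+\frac{d_j-1}2\Bigr).$$
Each $a_jg_{j1}$ has weight $0$, so it is constant on each branch.

For injectivity it suffices to show, dropping the index $j$, that $ag_1=c$ on all branches forces $g_1=0$. Let $w_x,w_y$ be the weights. From $af_y=w_xx$ and $af_x=-w_yy$ we get
$$cf_y=w_xxg_1,\qquad cf_x=-w_yyg_1$$
on the curve. These identities have weight below $d$, so they hold as polynomials. Euler's identity then gives $cf=0$. So $c=0$ and $g_1=0$.

For the dimension, write $f=x^\epsilon y^{\epsilon'}\prod_{i=1}^r(y^\mu-c_ix^\nu)$ with $\mu,\nu$ coprime and $\epsilon,\epsilon'\in\{0,1\}$. Multiplication by $xy$ identifies the monomials of weight $d-1$ with
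$$x^{\epsilon+\nu k}y^{\epsilon'+\mu(r-k)},\qquad1-\epsilon\le k\le r-1+\epsilon'.$$
Their number is $r+\epsilon+\epsilon'-1$, one less than the number of branches.

**(4)** Write $H_{\alpha,F}$ for the structure in (2), so that $H_{\alpha,F}(c)=H_{\alpha+c,F}$. The module underlying $H_{0,F}^\dagger$ is (10). By (8), its connection differs from that of $H_{0,F^*}$ by a scalar series $c(z)$. We have $c(0)=0$, because the Euler fields agree. Terms of order at least $2$ are removed by a scalar change of frame. Hence
$$H_{\alpha,F}^\dagger(m)\cong H_{\kappa-\alpha+m,\,F^*}$$
for a constant $\kappa$ depending only on $F$.

By (2), a pairing of weight $m$ exists exactly when $F^*=F$ and $2\alpha=\kappa+m$. The first condition says that $g_{jk}=0$ for odd $k$. By (8), the automorphisms of $H_{\alpha,F}$ are the nonzero constants. So the pairing is unique up to isomorphism, and the automorphisms preserving it are $\pm1$. ∎

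### 6.4. Proof of Corollary 1

(a) If $L$ has embedding dimension at most $n+1$, it is symplectically the product of a plane curve and a smooth germ ([Gi, §1.1]; see [BH, Theorem 2.14]). This applies when $T_0M$ is generated by one element.

In the three families listed, $L$ has this form, and the curve is smooth or of type $A_k$ [He, §§5.1–5.3]. Every smooth or ADE curve has $d<2$. So there are no terms $g_{jk}$ with $k\ge2$, and Theorem C gives (C1)–(C3).

(b) Apply Lemma 2 to the curve $p^3=x^6$. This gives a $3$-dimensional germ, with $\operatorname{wt}x=\frac13$, $\operatorname{wt}p=\frac23$ and $d=2$. By Theorem C, the operators
$$p^3-x^6+cz^2,\qquad c\in\mathbb C,$$
give (TEP)-structures of weight $m$ that are pairwise non-isomorphic as (TE)-structures. All their exponents equal $m/2$ [DH, Remarks 7.3(vi)].

Suppose two of them had the same Stokes structure at a point off the bifurcation set. They would then be isomorphic near that point [DH, Remarks 7.1]. Taking $M$ to be a ball, the isomorphism extends flatly to $\mathbb C^*\times M$. Its negative Laurent coefficients in $z$ vanish on an open set, hence everywhere, and the same holds for its inverse. So the two structures would be isomorphic, a contradiction. ∎

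## 7. Proof of Theorem D

Fix a weight and a multiplication invariant metric $g$ on $\mathcal T_M=\pi_*\mathcal O_L$. It need not be flat. A *marking* of a Gevrey (TEP)-structure is a module isomorphism $\pi_*\mathcal O_L\to H/zH$ carrying $g$ to $P|_{z=0}$. Markings exist locally, because two invariant metrics differ by a unit of $\mathcal O_L$, which has local square roots.

Let $t\in M\setminus Z$. At each $\lambda\in\pi^{-1}(t)$ all $d_j$ are less than $2$. By §6.3, the summand at $\lambda$ of a Gevrey (TEP)-structure exists, is unique up to isomorphism, and has automorphism group $\{\pm1\}$. Two markings of this summand also differ by $\pm1$.

Hence marked structures exist near every point of $M\setminus Z$ and are unique up to a *unique* isomorphism. They therefore glue. There is a marked Gevrey (TEP)-structure $H^\circ$ on $M\setminus Z$, unique up to a unique isomorphism.

**(1)** Take two (TEP)-structures over $(M,0)$, mark them and shrink $M$. They are Gevrey isomorphic over $M\setminus Z$. Since $\operatorname{codim}Z\ge2$, the coefficients of the isomorphism extend holomorphically across $Z$. The Gevrey bounds extend by the maximum principle. The extension is invertible because it respects the markings. By Lemma 3 it is holomorphic.

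**(2)** We extend $H^\circ$ across $Z$, which we may assume is nonempty. Choose coordinates and a closed polydisc $\Delta$, of radius $r$ in $t_1,t_2,t_3$, such that $Z$ misses the three sets
$$\Delta_i=\Delta\cap\{|t_i|\ge r/2\},\qquad i=1,2,3.$$

Fix a frame of $\pi_*\mathcal O_L$. Cover $\bigcup\Delta_i$ by finitely many local frames of $H^\circ$ lifting it. For small $\rho$, the transition functions are holomorphic maps to the Banach Lie group
$$\Bigl\{1+\sum_{k\ge1}a_kz^k:\ \sum|a_k|\rho^k/k!<\infty\Bigr\}.$$
This is a group because $z$ is quasinilpotent in this norm. It is an affine space, hence contractible.

By Bungart's Oka principle [Bu], a topologically trivial holomorphic principal bundle with Banach Lie group over a Stein manifold is holomorphically trivial. So $H^\circ$ has a frame near each $\Delta_i$ lifting the fixed frame. Let $1+\gamma_{ij}$ be the transition matrices.

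Give the alternating Čech complex of $(\Delta_1,\Delta_2,\Delta_3)$ the $\ell^1$ norm on Laurent series, in which $z^kt^\nu$ has norm $(\rho^k/k!)\sup|t^\nu|$. The complex splits by monomials into finitely many types of finite complexes, each exact in degree $1$. So there are operators $\mathsf h$, bounded independently of $\rho$, with $d\mathsf h+\mathsf hd=1$ on $1$-cochains.

Since $\gamma\equiv0\pmod z$, decreasing $\rho$ makes $\|\gamma\|$ as small as we like. The cocycle condition gives $\|d\gamma\|\le C\|\gamma\|^2$. Correcting the three frames by the $0$-cochain $\mathsf h\gamma$ therefore replaces $\gamma$ by a cochain of norm at most $C'\|\gamma\|^2$. Iterating, we obtain in the limit a single frame on the union of the interiors of the $\Delta_i$.

In this frame, the coefficients of $A_i$, $B$ and $P$ extend to the interior of $\Delta$ by Hartogs' theorem. The Gevrey bounds and equations (1)–(3) persist. Modulo $z$, the extended matrices are those of $p_i$, $-E$ and $g$. So they define a Gevrey (TEP)-structure over $(M,0)$.

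Lemma 3 makes this structure holomorphic, and it is unique by part (1). Finally, [DH, Theorems 5.1(b), 6.6(c)] give the Frobenius metric. ∎
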